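\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{question}{Question}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}\newcommand{\cH}{\mathcal H}
\newcommand{\PG}{\operatorname{PG}}

\title{Existence of generalized ovoids of lines in rank five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\equiv1\pmod 3$ be a prime. We prove that the hyperbolic quadric
$Q^+(9,p)$ has a set of $(p^3+1)(p^4+1)$ lines such that every generator
contains exactly one of them. No finite polar space of rank at least five is
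known to have an ovoid. Our result shows that in rank five the first relaxation
of this notion, in the sense of D'haeseleer, Ihringer and Schmidt, can be
realized over infinitely many fields. The lines are obtained by reducing regular
hexagons of the lattice $E_8\perp A_2$ modulo $p$. As consequences, $Q^+(9,p)$
has generalized ovoids of $k$-spaces for all $2\le k\le5$, and its collineation
group is non-separating on lines.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a prime power and let $V$ be a vector space of dimension $2r$ over
$\F_q$, equipped with a nondegenerate quadratic form of Witt index $r$. A
subspace is \emph{totally singular} if the form vanishes on it. These subspaces
make up the hyperbolic quadric $Q^+(2r-1,q)$, a polar space of rank $r$. We
always use vector space dimension, and we call the totally singular subspaces of
dimension $1$, $2$ and $r$ \emph{points}, \emph{lines} and \emph{generators},
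respectively. An \emph{ovoid} is a set of points such that every generator
contains exactly one of them. The same terms are used for the other finite
classical polar spaces.

The classical results on ovoids of hyperbolic quadrics depend strongly on the
rank, see Thas \cite{Thas}. In ranks two and three ovoids exist over every
finite field. In rank four they exist for $q$ even and for $q\equiv0,2\pmod3$,
see Kantor \cite{Kantor}. Conway, Kleidman and Wilson \cite{CKW} constructed
ovoids of $Q^+(7,p)$ for every prime $p$ by reducing vectors of the lattice
$E_8$ modulo $p$, and Moorhouse \cite{Moorhouse} found many further ovoids in
the same lattice. In rank five or more no ovoid is known in any finite classical
polar space. Kantor \cite{Kantor} and Shult \cite{Shult} excluded $Q^+(9,2)$ and
$Q^+(9,3)$, and the $p$-rank bound of Blokhuis and Moorhouse \cite{BM} excludes
$Q^+(9,q)$ whenever $q$ is a power of $2$ or $3$.

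D'haeseleer, Ihringer and Schmidt \cite{DIS} placed this problem in a larger
family. They call a set $\cO$ of nonzero totally singular subspaces a
\emph{generalized ovoid} if every generator contains exactly one member of
$\cO$. This is the $q$-analogue of a partition of the hypercube into subcubes.
If the rank is $r$ and all members of $\cO$ have dimension $k$, then $\cO$ is an
\emph{$(r,k)$-ovoid}. Thus $k=1$ gives the ovoids, while for $k=r$ the set of
all generators is the only example. The main theorem of \cite{DIS} says that in
characteristic $p$ there is no $(r,k)$-ovoid once $r$ is large in terms of $k$
and $p$. The notion is also of interest for permutation groups. Bamberg,
Giudici, Lansdown and Royle \cite{BGLR} pointed out that an $(r,k)$-ovoid with
$k<r$ makes the collineation group non-separating on the totally singular
$k$-spaces.

Since the known ovoids stop at rank four, the existence problem for
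$(r,k)$-ovoids has the following natural next case. To our knowledge it has been
open for every polar space of rank five whose characteristic is not small.

\begin{question}\label{q:main}
Does some finite classical polar space of rank $r\ge5$ have an $(r,2)$-ovoid?
\end{question}

We give an affirmative answer, with an infinite family of examples.

\begin{theorem}\label{thm:main}
Let $p\equiv1\pmod3$ be a prime. Then $Q^+(9,p)$ has a $(5,2)$-ovoid. That is,
there is a set of $(p^3+1)(p^4+1)$ lines of $Q^+(9,p)$ such that every generator
contains exactly one of them.
\end{theorem}

The idea of reducing short lattice vectors modulo $p$ is due to Conway, Kleidman
and Wilson \cite{CKW}. We apply it to two-dimensional configurations in place of
single vectors. In Section~\ref{sec:lattices} we recall that $E_8\perp A_2$ is
the only even lattice of rank $10$ and determinant $3$, and we note that it
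contains one distinguished regular hexagon. In Section~\ref{sec:generators} we
attach such a lattice to every generator of $Q^+(9,p)$. The main observation is
that being distinguished is a condition at the prime $3$, so it does not depend
on the generator. In Section~\ref{sec:lines} we show that all but two of the
resulting hexagons reduce to lines, and we finish the proof of
Theorem~\ref{thm:main}.

\begin{remark}
Theorem~\ref{thm:main} does not decide whether $Q^+(9,p)$ has an ordinary ovoid.
The construction also needs the congruence condition on $p$, since for
$p\equiv2\pmod3$ our lattice reduces to an elliptic quadric.
\end{remark}

Finally, Section~\ref{sec:consequences} contains the consequences for the other
values of $k$, for half-spin geometries and for permutation groups.

\section{Even lattices of determinant three}\label{sec:lattices}

This section collects the facts about lattices that we need. A \emph{lattice} is
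a free $\Z$-module $M$ of finite rank with a positive definite symmetric
bilinear form $x\cdot y$. It is \emph{even} if $x\cdot x\in2\Z$ for all
$x\in M$. In this case $M$ is contained in its dual lattice $M^*$, with index
$\det M$, and $M$ is \emph{unimodular} if $\det M=1$. The \emph{norm} of $x$ is
$x\cdot x$. For the root lattices $A_n$, $D_n$ and $E_n$ we refer to
\cite[Chapter~4]{CS}. We use two classical theorems.

\begin{theorem}[Milgram's formula {\cite[Appendix~4]{MH}}]\label{thm:milgram}
If $M$ is an even lattice of rank $n$, then
\[
 \sum_{x\in M^*/M}e^{\pi i\,x\cdot x}=\sqrt{\det M}\;e^{2\pi i n/8}.
\]
\end{theorem}

\begin{theorem}[Witt \cite{Witt}]\label{thm:witt}
An even unimodular lattice of rank $16$ is isometric either to $E_8\perp E_8$ or
to the lattice $D_{16}^+$, whose root system is $D_{16}$.
\end{theorem}

The next lemma is well known. The construction rests on it, so we include the
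short proof by gluing.

\begin{lemma}\label{lem:unique}
Every even lattice $M$ of rank $10$ and determinant $3$ is isometric to
$E_8\perp A_2$.
\end{lemma}

\begin{proof}
Let $g\in M^*\setminus M$. The classes of $M^*/M$ are represented by $0$ and
$\pm g$, so Theorem~\ref{thm:milgram} gives $1+2e^{\pi i\,g\cdot g}=i\sqrt3$.
Hence $g\cdot g\equiv2/3\pmod2$. The lattice $E_6$ has determinant $3$, and
$E_6^*\setminus E_6$ contains a vector $g'$ of norm $4/3$. Therefore
\[
 N=(M\perp E_6)+\Z(g+g')
\]
is an even lattice of rank $16$. It contains $M\perp E_6$ with index $3$, so it
is unimodular. Moreover, $M$ is the orthogonal complement of $E_6$ in $N$.

Every irreducible subsystem of the root system $D_{16}$ has type $A$ or $D$.
Thus Theorem~\ref{thm:witt} gives $N\cong E_8\perp E_8$, and the irreducible
root lattice $E_6$ lies in one of the two summands. It follows that
$M\cong E_8\perp X$, where $X$ is even of rank $2$ and determinant $3$. The only
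reduced positive binary quadratic form of discriminant $-3$ is $a^2+ab+b^2$, so
$X\cong A_2$.
\end{proof}

\begin{definition}
A \emph{hexagon of norm $6n$} is a set of vectors
\[
 \{\pm v,\pm w,\pm(v+w)\},\qquad\text{where }
 v\cdot v=w\cdot w=6n\text{ and }v\cdot w=-3n.
\]
\end{definition}

These six vectors are the vertices of a regular hexagon centred at the origin.

\begin{lemma}\label{lem:hexagon}
Let $M$ be an even lattice of rank $10$ and determinant $3$. Then
\[
 \{v\in M:\ v\cdot v=6\text{ and }v\cdot M\subseteq3\Z\}
\]
is a hexagon of norm $6$. For $M=E_8\perp A_2$ it lies in the summand $A_2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:unique} we may assume that $M=E_8\perp A_2$. Since
$3M^*\subseteq M$, the vectors in question are exactly the vectors $3u$, where
$u\in M^*=E_8\perp A_2^*$ has norm $2/3$. Nonzero vectors of $E_8$ have norm at
least $2$, so $u\in A_2^*$. The lattice $A_2^*$ is the hexagonal lattice of
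minimal norm $2/3$, and its six minimal vectors form a regular hexagon.
\end{proof}

\section{The lattice of a generator}\label{sec:generators}

From now on $p\equiv1\pmod3$ is a prime. In particular $p\ge7$.

\subsection{The quadric}

Put
\[
 L=E_8\perp A_2,\qquad Q(x)=\frac{x\cdot x}{2},\qquad V=L/pL,
\]
and write $\bar x$ for the image of $x\in L$ in $V$. The form $Q$ induces a
quadratic form on the $10$-dimensional $\F_p$-space $V$. It is nondegenerate
because $p\nmid\det L$. Its discriminant is $(-1)^5\det L=-3$, which is a square
modulo $p$. Hence the Witt index is $5$, and we take the totally singular
subspaces of $V$ as our model of $Q^+(9,p)$.

For a generator $U$ let
\[
 L_U=\{x\in L:\bar x\in U\},\qquad\text{equipped with the form }
 \langle x,y\rangle=\frac{x\cdot y}{p}.
\]

\begin{lemma}\label{lem:LU}
For every generator $U$, the lattice $L_U$ is even, of rank $10$ and determinant
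$3$.
\end{lemma}

\begin{proof}
If $x\in L_U$, then $p\mid Q(x)$, so $\langle x,x\rangle=2Q(x)/p$ is an even
integer. The index of $L_U$ in $L$ is $p^5$. Thus $L_U$ has determinant
$3p^{10}$ with respect to the original form, and division of the form by $p$
divides the determinant by $p^{10}$.
\end{proof}

\subsection{A generalized ovoid}

Define
\begin{equation}\label{eq:Sigma}
 \Sigma=\{v\in L:\ v\cdot v=6p\text{ and }v\cdot L\subseteq3\Z\},
\end{equation}
and let $\cH$ be the set of all hexagons of norm $6p$ contained in $\Sigma$. For
$h\in\cH$, let $\bar h$ denote the subspace of $V$ spanned by the images of the
vectors of $h$.

\begin{proposition}\label{prop:generalized}
Each $\bar h$ with $h\in\cH$ is a point or a line of $Q^+(9,p)$. For every
generator $U$ there is exactly one $h\in\cH$ with $\bar h\subseteq U$.
Consequently, the subspaces $\bar h$ are pairwise distinct and form a
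generalized ovoid.
\end{proposition}

\begin{proof}
Let $h=\{\pm v,\pm w,\pm(v+w)\}\in\cH$. Then $\bar h$ is spanned by $\bar v$ and
$\bar w$, and
\begin{equation}\label{eq:normform}
 Q(av+bw)=3p\,(a^2-ab+b^2)\qquad(a,b\in\Z).
\end{equation}
So $\bar h$ is totally singular. It is nonzero, since $v\in pL$ would imply that
$p^2$ divides $v\cdot v=6p$.

Now fix a generator $U$ and let $v\in L_U$. We claim that
\begin{equation}\label{eq:independent}
 \langle v,L_U\rangle\subseteq3\Z
 \quad\Longleftrightarrow\quad v\cdot L\subseteq3\Z.
\end{equation}
Suppose that the left-hand condition holds. For $x\in L$ we have $px\in L_U$,
and hence $v\cdot x=\langle v,px\rangle\in3\Z$. Conversely, suppose that the
right-hand condition holds and let $y\in L_U$. The number $\langle v,y\rangle$
is an integer by Lemma~\ref{lem:LU}, and $p\langle v,y\rangle=v\cdot y$ is
divisible by $3$. As $p\ne3$, we get $\langle v,y\rangle\in3\Z$. This proves
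\eqref{eq:independent}.

It follows that
\[
 \Sigma\cap L_U=\{v\in L_U:\ \langle v,v\rangle=6\text{ and }
 \langle v,L_U\rangle\subseteq3\Z\}.
\]
By Lemmas~\ref{lem:LU} and~\ref{lem:hexagon}, this set is a hexagon of norm $6$
for the form $\langle\,,\rangle$. In other words, it is a member of $\cH$. For
any $h\in\cH$, the inclusion $\bar h\subseteq U$ is equivalent to
$h\subseteq\Sigma\cap L_U$. Both of these sets have six elements, so the
inclusion holds if and only if $h=\Sigma\cap L_U$.

Finally, every totally singular subspace lies in a generator. Therefore
$\bar h=\bar h'$ implies $h=h'$.
\end{proof}

\section{A generalized ovoid of lines}\label{sec:lines}

In this section we determine which hexagons reduce to points, and then we
replace these points by lines.

\subsection{The two exceptional hexagons}

Let $\omega=e^{2\pi i/3}$ and $\theta=\sqrt{-3}$. We identify $A_2$ with the
ring $\Z[\omega]$, so that $Q(a+b\omega)=|a+b\omega|^2=a^2-ab+b^2$. Then
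$3A_2^*=\theta\Z[\omega]$, and \eqref{eq:Sigma} takes the explicit form
\begin{equation}\label{eq:explicit}
 \Sigma=\{(3e,\theta z):\ e\in E_8,\ z\in\Z[\omega],\ 3Q(e)+|z|^2=p\}.
\end{equation}
Recall that $\Z[\omega]$ is a principal ideal domain with six units, and that
$p$ splits in it into two distinct prime ideals.

\begin{lemma}\label{lem:exceptional}
There are exactly two hexagons $h\in\cH$ for which $\bar h$ is a point.
\end{lemma}

\begin{proof}
There are twelve elements $z\in\Z[\omega]$ with $|z|^2=p$, and they form two
classes of associates. A hexagon in $\Z[\omega]$ is the same as a class of
associates of a nonzero element. By \eqref{eq:explicit}, exactly two members of
$\cH$ lie in the summand $A_2$. Their images are totally singular subspaces of
the nondegenerate two-dimensional space $A_2/pA_2$, so they are points.

Conversely, let $h=\{\pm v,\pm w,\pm(v+w)\}\in\cH$ and suppose that $\bar h$ is
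a point. Consider the additive map
\[
 \iota\colon\Z[\omega]\to L,\qquad\iota(a+b\omega)=av+bw.
\]
By \eqref{eq:normform} we have $Q(\iota(z))=3p|z|^2$. The subgroup
$I=\iota^{-1}(pL)$ has index $p$ in $\Z[\omega]$. If $z\in I$, then $p^2$
divides $Q(\iota(z))$, so $p$ divides $|z|^2$. Under the isomorphism
$\Z[\omega]/p\Z[\omega]\cong\F_p\times\F_p$, the function $|z|^2$ becomes the
product of the two coordinates. Hence the image of $I$ is a coordinate axis.
This means that $I=\pi\Z[\omega]$ for some $\pi$ with $|\pi|^2=p$.

Put $u=\iota(\pi)/p$ and $u'=\iota(\omega\pi)/p$. These are vectors of $L$ of
norm $6$. Since $pu$ and $pu'$ are integer combinations of $v$ and $w$, their
inner products with $L$ lie in $3\Z$. As $p\ne3$, the same holds for $u$ and
$u'$. Lemma~\ref{lem:hexagon} now shows that $u,u'\in A_2$. They span the same
rational plane as $v$ and $w$, so $h\subseteq A_2$.
\end{proof}

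\subsection{Refining a generalized ovoid}

Let $X$ be a totally singular $k$-space of $Q^+(2r-1,q)$ with $k<r$. The
quadratic form induces a polar space $Q^+(2(r-k)-1,q)$ on $X^\perp/X$. Its
generators are the spaces $U/X$, where $U$ runs through the generators
containing $X$. We use the following replacement step from \cite{DIS}.

\begin{lemma}\label{lem:refine}
Let $\cO$ be a generalized ovoid, let $X\in\cO$, and let $\cO_X$ be an ovoid of
$X^\perp/X$. If $X$ is replaced by all subspaces $Y\supseteq X$ with
$Y/X\in\cO_X$, then the result is again a generalized ovoid.
\end{lemma}

\begin{proof}
A generator not containing $X$ contains none of the new subspaces. A generator
$U\supseteq X$ contains no other member of $\cO$. It contains exactly one of the
new subspaces, because $U/X$ contains exactly one point of $\cO_X$.
\end{proof}

The ovoids needed at the two exceptional points are supplied by the next
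theorem.

\begin{theorem}[Conway, Kleidman and Wilson \cite{CKW}]\label{thm:CKW}
For every prime $p$, the quadric $Q^+(7,p)$ has an ovoid.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:generalized} and Lemma~\ref{lem:exceptional}, the set
$\{\bar h:h\in\cH\}$ is a generalized ovoid in which two members are points and
all others are lines. The quotient at each of the two points is $Q^+(7,p)$,
which has an ovoid by Theorem~\ref{thm:CKW}. Two applications of
Lemma~\ref{lem:refine} give a generalized ovoid consisting of lines only.

It remains to count these lines. The number of generators of $Q^+(2r-1,p)$ is
$\prod_{i=0}^{r-1}(p^i+1)$. So $Q^+(9,p)$ has $2(p+1)(p^2+1)(p^3+1)(p^4+1)$
generators, and each line lies in $2(p+1)(p^2+1)$ of them. Therefore the number
of lines is $(p^3+1)(p^4+1)$.
\end{proof}

\subsection{The case $p=7$}

An ovoid of $Q^+(7,p)$ has $p^3+1$ points, so the proof shows that exactly
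$(p^3+1)(p^4-1)$ hexagons reduce to lines. For $p=7$ this number is $825600$. As
an illustration, we recover it directly from \eqref{eq:explicit}.

A hexagon contains twelve ordered triples of vectors with sum zero. Write such a
triple as $(3e_i,\theta z_i)$, $i=1,2,3$. Apart from the two exceptional
hexagons, the possible values of $(|z_1|^2,|z_2|^2,|z_3|^2)$ are $(1,1,1)$,
$(4,4,4)$ and the permutations of $(1,1,4)$. They occur for $12$, $12$ and $18$
triples $(z_i)$ with sum zero, respectively. The corresponding values of
$Q(e_i)$ are $(2,2,2)$, $(1,1,1)$ and $(2,2,1)$. In $E_8$ there are
$2160\cdot280$, $240\cdot56$ and $2160\cdot64$ triples $(e_i)$ with sum zero and
these values. The number of non-exceptional hexagons is therefore
\[
 2160\cdot280+240\cdot56+\frac{18}{12}\cdot2160\cdot64=825600.
\]

\section{Consequences and open problems}\label{sec:consequences}

Throughout this section $p\equiv1\pmod3$ is a prime. First,
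Theorem~\ref{thm:main} settles the existence of $(5,k)$-ovoids in $Q^+(9,p)$ for
every $k$ except $k=1$.

\begin{corollary}
The quadric $Q^+(9,p)$ has a $(5,k)$-ovoid for every $k$ with $2\le k\le5$.
\end{corollary}

\begin{proof}
The polar spaces $Q^+(5,p)$, $Q^+(3,p)$ and $Q^+(1,p)$ have ovoids, namely an
elliptic quadric $Q^-(3,p)$, a nondegenerate conic, and the set of both points,
respectively. Start from Theorem~\ref{thm:main} and apply Lemma~\ref{lem:refine}
to all members, $k-2$ times in succession.
\end{proof}

The generators of $Q^+(9,p)$ fall into two families, and either family is the
point set of the half-spin geometry $D_{5,5}(p)$. By the Klein correspondence,
the members of one family through a given line form a singular subspace
$\PG(3,p)$ of this geometry. Hence Theorem~\ref{thm:main} has the following
consequence.

\begin{corollary}
The points of $D_{5,5}(p)$ can be partitioned into singular subspaces isomorphic
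to $\PG(3,p)$.
\end{corollary}

A transitive permutation group $G$ on a finite set $\Omega$ is
\emph{non-separating} if there are $A,B\subseteq\Omega$ with $|A|,|B|>1$ and
$|A||B|=|\Omega|$ such that $|A\cap gB|=1$ for all $g\in G$, see \cite{ACS}. The
observation of \cite{BGLR} mentioned in the introduction now applies.

\begin{corollary}
Every line-transitive group of collineations of $Q^+(9,p)$ is non-separating in
its action on lines.
\end{corollary}

\begin{proof}
Let $\Omega$ be the set of all lines, let $A$ be a $(5,2)$-ovoid, and let $B$ be
the set of lines in a fixed generator. Then $|A\cap gB|=1$ for every
collineation $g$. By transitivity the average of $|A\cap gB|$ over the group is
$|A||B|/|\Omega|$, so $|A||B|=|\Omega|$.
\end{proof}

Our argument uses both the field and the rank in an essential way, which leaves
the following two problems.

\begin{problem}
Decide whether $Q^+(9,q)$ has a $(5,2)$-ovoid when $q$ is a prime congruent to
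$2$ modulo $3$, or when $q$ is not a prime.
\end{problem}

\begin{problem}
Is there a finite classical polar space of rank $r\ge6$ with an $(r,2)$-ovoid?
\end{problem}

\end{document}
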